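# A Brunn–Minkowski inequality for β-corners processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diagonal of a uniformly random complex Hermitian matrix with given spectrum has a log-concave density. We determine exactly which Dyson indices $\beta=2\theta>0$ share this property. Let $m_a(d)$ be the density of the diagonal of the $\beta$-corners process with top row $a\in\mathbb R^n$, let $V$ be the Vandermonde product, and let $K(a,d)$ be proportional to $V(a)^\theta m_a(d)$. For all $n\ge3$ and all real $\beta\ge2$ we prove
$$
K(a+a',d+d')^{1/D}\ \ge\ K(a,d)^{1/D}+K(a',d')^{1/D},\qquad D=\theta\binom n2-(n-1).
$$
For $\beta>2$, equality holds only for homothetic data. For every $\beta<2$, log-concavity fails for some top row. We also prove log-concavity, for $\beta\ge2$, of the whole corners process, of the logarithms of the principal minors, and of the spectrum after any number of rank-one additions. The proofs rest on a formula that expresses the Dixon–Anderson weight as an entropy minimum over doubly stochastic matrices.

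## 1. Introduction

The Duistermaat–Heckman measure of a Hamiltonian torus action on a compact Kähler manifold is log-concave. This is due to Okounkov [Ok] in the projective setting and to Graham [Gra] in general. Karshon [Kar] showed that it can fail for symplectic manifolds that are not Kähler. The basic example is the law of the diagonal of a uniformly random complex Hermitian matrix with spectrum $a$. The eigenvalues of its principal minors form a uniform point of the Gelfand–Tsetlin polytope [Bary]. The density of the diagonal is therefore a normalized volume of a slice, and the Brunn–Minkowski inequality applies.

This example is the case $\beta=2$ of a family indexed by a real parameter $\beta>0$. The $\beta$-corners process [Ner, GM] is a random Gelfand–Tsetlin pattern built from the kernel of Dixon [Dix] and Anderson [And]. For $\beta=1$ and $\beta=4$ it describes real and quaternionic matrices. For every $\beta$, the Laplace transform of its diagonal is the multivariate Bessel function [GK, OO]. The law of the diagonal is thus the symmetrized representing measure of Dunkl's intertwining operator in type A [Ros].

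Neither of the two proofs above applies when $\beta\ne2$. Quaternionic flag manifolds carry no symplectic form, for general $\beta$ there is no manifold at all, and the pattern is no longer uniform. Log-concavity is well understood for $\beta$-ensembles with a single row; see [BK]. At $\beta=2$ it has discrete refinements, for Kostka numbers along root directions [HMMS] and for contingency tables along lines [LM]. We know of no earlier result of this kind for the diagonal with general top row and $\beta\neq2$.

The main purpose of this paper is to decide for which $\beta$ log-concavity holds. Theorem 11 shows that it holds for all top rows if and only if $\beta\ge2$. In that range it takes the sharp Brunn–Minkowski form, jointly in the top row and the diagonal. Theorem 13 gives the multiplicative analogue. Theorem 14 treats the randomized Horn problem with rank-one summands.

The scope of these results is limited in three ways. We have not found the question recorded as a named conjecture. We do not treat other root systems or the coefficients of Jack polynomials. We also do not settle the conjecture that the $\beta$-sum of two arbitrary spectra is a positive measure [GM]; Theorem 14 concerns sums already known to exist.

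Section 2 recalls the corners process and the concavity inequalities we use. Section 3 states the variational formula and its consequences. Section 4 contains the main theorems and their proofs. The lemmas are proved in Section 5.

### 1.1. The obstacle and the method

The density of the corners process contains the factor $V(\lambda^{(k)})^{2-\beta}$ for each intermediate row $\lambda^{(k)}$. When $\beta>2$ this factor is log-convex, so the density is not visibly log-concave.

We divide the factor equally between the two pairs of adjacent rows that contain $\lambda^{(k)}$. For the smallest pair $x_1>y>x_2$, with gaps $r_1=x_1-y$ and $r_2=y-x_2$, the resulting weight is a power of $r_1r_2/(r_1+r_2)$. This function is log-concave because
$$
\log\frac{r_1r_2}{r_1+r_2}=\min_{0\le s\le1}\bigl\{s\log(sr_1)+(1-s)\log((1-s)r_2)\bigr\}.
$$
Proposition 8 extends this formula to every interlacing pair, with $s$ replaced by a doubly stochastic matrix.

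The ingredients are classical. The residues attached to an interlacing pair appear in Kerov's work [Ker]. It is known that they rescale the Cauchy matrix to an orthogonal matrix; see [Fie]. The entropy description of doubly stochastic scaling is standard in the theory begun by Sinkhorn [Sin]. Barvinok [Bar] combined matrix scaling with the Prékopa–Leindler inequality to obtain an approximate Brunn–Minkowski inequality for contingency tables. In our setting the scaling problem computes the weight exactly, so nothing is lost.

## 2. Preliminaries

Throughout, $n\ge3$, $\theta=\beta/2>0$ and $M=\binom n2$. Put
$$
W_k=\{x\in\mathbb R^k:x_1>\dots>x_k\},\qquad |x|=\sum_ix_i,\qquad V(x)=\prod_{i<j}(x_i-x_j).
$$
For $x\in W_k$ and $y\in W_{k-1}$, write $y\prec x$ if $x_1>y_1>x_2>\dots>y_{k-1}>x_k$. For two strictly decreasing vectors of any lengths, define
$$
C(x,y)=\frac{\prod_{i,j}|x_i-y_j|}{V(x)V(y)}. \tag{2.1}
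$$
Two arrays $z,z'$ of the same shape are *homothetic* if there are $t>0$ and $s\in\mathbb R$ such that $z'=tz+s$ entrywise.

### 2.1. Gelfand–Tsetlin patterns and the corners process

**Definition 1 (Patterns and diagonals).** Let $\mathcal G$ be the open convex cone of arrays
$$
\Lambda=(\lambda^{(1)}\prec\lambda^{(2)}\prec\dots\prec\lambda^{(n)}).
$$
The *top row* of $\Lambda$ is $a=\lambda^{(n)}$. Its *diagonal* is the vector $d$ with $d_k=|\lambda^{(k)}|-|\lambda^{(k-1)}|$, where $|\lambda^{(0)}|=0$. Let $\mathrm{GT}(a,d)$ be the set of patterns with top row $a$ and diagonal $d$. Let $\mathcal S$ be the convex cone of pairs $(a,d)$ for which this set is nonempty.

We use the linear coordinates
$$
a,\qquad(d_1,\dots,d_{n-1}),\qquad u=(\lambda_i^{(k)})_{1\le i<k\le n-1}\in\mathbb R^{M-(n-1)}
$$
on $\mathcal G$. The change from the entries of $\Lambda$ to these coordinates has determinant $\pm1$. Densities of $d$ refer to its first $n-1$ coordinates.

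**Definition 2 (The $\beta$-corners process).** Let $x\in W_k$ and let $w$ have the Dirichlet$(\theta,\dots,\theta)$ law. The zeros of $z\mapsto\sum_iw_i/(z-x_i)$ form a random vector $y\prec x$. By [Dix, And], its density is
$$
\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\,\frac{V(y)}{V(x)^{2\theta-1}}\prod_{i,j}|x_i-y_j|^{\theta-1}
=\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\left(\frac{V(y)}{V(x)}\right)^{\theta}C(x,y)^{\theta-1}. \tag{2.2}
$$
The $\beta$-corners process with top row $a\in W_n$ is the Markov chain $a=\lambda^{(n)},\lambda^{(n-1)},\dots,\lambda^{(1)}$ with these transitions.

Set
$$
\Phi(\Lambda)=\prod_{k=2}^nC(\lambda^{(k)},\lambda^{(k-1)}),\qquad Z=\prod_{k=2}^n\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}.
$$
The Vandermonde ratios in (2.2) telescope. Hence the lower $n-1$ rows have joint density
$$
Z\,V(a)^{-\theta}\,\Phi(\Lambda)^{\theta-1}. \tag{2.3}
$$
The diagonal has density
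$$
m_a(d)=Z\,V(a)^{-\theta}K(a,d),\qquad K(a,d)=\int_{\mathrm{GT}(a,d)}\Phi(\Lambda)^{\theta-1}\,du. \tag{2.4}
$$

**Proposition 3 (Known facts).**

1. For $\beta=1,2,4$, take a uniformly random real, complex or quaternionic Hermitian matrix with spectrum $a$. The spectra of its northwest principal submatrices form the $\beta$-corners process, and $d$ is the diagonal of the matrix [Ner].
2. For every $\beta>0$, the function $z\mapsto\mathbb E\,e^{\langle z,d\rangle}$ is the multivariate Bessel function. In particular, it is symmetric in $z_1,\dots,z_n$ [GK, OO, GM].

These facts are used only for Corollary 12 and to interpret the results.

### 2.2. Concavity inequalities

For $p>0$, $0<\tau<1$ and $A,B>0$, write
$$
\mathsf M_p^\tau(A,B)=\bigl((1-\tau)A^p+\tau B^p\bigr)^{1/p}.
$$

**Theorem 4 (Borell–Brascamp–Lieb [Bo2, BL]).** Let $f,g,h\ge0$ be integrable on $\mathbb R^m$, with $\int f>0$ and $\int g>0$. Suppose that
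$$
h((1-\tau)u+\tau v)\ge\mathsf M_p^\tau(f(u),g(v))\qquad\text{whenever }f(u)g(v)>0.
$$
Then $\int h\ge\mathsf M_q^\tau(\int f,\int g)$, where $1/q=1/p+m$.

**Theorem 5 (Prékopa [Pre], Borell [Bo1, Bo2]).** Integrating a log-concave function over some of its variables gives a log-concave function. Linear images and weak limits of log-concave probability measures are log-concave. A log-concave probability measure on $\mathbb R$ is either a point mass or has a bounded density.

A function $\Psi$ on a convex cone is *superadditive* if $\Psi(z+z')\ge\Psi(z)+\Psi(z')$. For a function homogeneous of degree one, this is the same as concavity.

**Lemma 6 (Fiber integrals).** Let $\mathcal K\subset\mathbb R^\ell\times\mathbb R^m$ be an open convex cone whose fibers $\mathcal K_b=\{u:(b,u)\in\mathcal K\}$ are bounded. Let $\Psi:\mathcal K\to(0,\infty)$ be superadditive and homogeneous of degree one. Let $\gamma\ge0$ with $\gamma+m>0$, and put
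$$
I(b)=\int_{\mathcal K_b}\Psi(b,u)^\gamma\,du.
$$
Then $I^{1/(\gamma+m)}$ is homogeneous of degree one and superadditive on the cone $\{b:\mathcal K_b\neq\varnothing\}$.

## 3. Interlacing pairs and doubly stochastic matrices

Fix $x\in W_k$ and $y\prec x$, where $k\ge2$. We consider $k\times k$ matrices with rows indexed by $1\le i\le k$ and columns indexed by $0\le j\le k-1$. Put
$$
r_{ij}=|x_i-y_j|\quad(j\ge1),\qquad r_{i0}=1,
$$
and
$$
p_i=\frac{\prod_j(x_i-y_j)}{\prod_{l\ne i}(x_i-x_l)},\qquad
q_j=-\frac{\prod_i(y_j-x_i)}{\prod_{l\ne j}(y_j-y_l)}\quad(j\ge1),\qquad q_0=1.
$$

**Lemma 7 (Scaling).** All the $p_i$ and $q_j$ are positive. The matrix
$$
P^*_{ij}=\frac{p_iq_j}{r_{ij}^2}
$$
is doubly stochastic, and $\prod_ip_i\prod_jq_j=C(x,y)^2$.

**Proposition 8 (Variational formula).** With the convention $0\log0=0$,
$$
\log C(x,y)=\min_P\Bigl\{\sum_{i,j}P_{ij}\log r_{ij}+\frac12\sum_{i,j}P_{ij}\log P_{ij}\Bigr\}. \tag{3.1}
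$$
The minimum is over all doubly stochastic $k\times k$ matrices, and it is attained at $P^*$.

The denominator of (2.1) does not appear on the right of (3.1). Only distances between the two rows occur there, and their logarithms have nonnegative coefficients.

**Lemma 9 (Concavity for one pair of rows).**

1. The function $C^{1/(k-1)}$ is homogeneous of degree one and superadditive on $\{(x,y):x\in W_k,\ y\prec x\}$. Equality in superadditivity holds only for homothetic pairs.
2. On the same cone, $C(x,y)\le\prod_{i,j}r_{ij}^{1/k}$.
3. On the same cone, $(x,y)\mapsto C(e^x,e^y)$ is log-concave, where exponentials are taken entrywise.
4. The function $C^{1/n}$ is homogeneous of degree one and superadditive on the cone of pairs $x,y\in W_n$ with $y_1>x_1>y_2>\dots>y_n>x_n$.

**Lemma 10 (Concavity for patterns).** The function $\Phi^{1/M}$ is homogeneous of degree one and superadditive on $\mathcal G$. Equality in superadditivity holds only for homothetic patterns.

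## 4. Log-concavity for β-corners processes

### 4.1. The diagonal

**Theorem 11.** Let $n\ge3$ and $D=\theta M-(n-1)$.

1. Let $\beta\ge2$. For all $(a,d),(a',d')\in\mathcal S$,
$$
K(a+a',d+d')^{1/D}\ge K(a,d)^{1/D}+K(a',d')^{1/D}. \tag{4.1}
$$
Moreover, for each $a\in W_n$, both the $\beta$-corners process and its diagonal have log-concave laws.
2. Let $\beta>2$. Equality holds in (4.1) if and only if $(a,d)$ and $(a',d')$ are homothetic.
3. Let $0<\beta<2$. There is an $a\in W_n$ for which the law of the diagonal is not log-concave.

### 4.2. Proof of Theorem 11

*Part 1.* We apply Lemma 6 to $\mathcal K=\mathcal G$ with
$$
b=(a,d_1,\dots,d_{n-1}),\qquad\Psi=\Phi^{1/M},\qquad\gamma=(\theta-1)M,\qquad m=M-(n-1).
$$
The fibers are bounded because every entry of a pattern lies in $[a_n,a_1]$. Lemma 10 supplies the hypothesis on $\Psi$. Since $\gamma\geq0$, $\gamma+m=D\ge1$ and $I=K$, we obtain (4.1).

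A positive power of a positive concave function is log-concave. The log-concavity of the two laws therefore follows from (2.3) and (2.4).

*Part 2.* The function $K$ is homogeneous of degree $D$. It is unchanged when one constant is added to all entries of $a$ and $d$. Thus homothetic data give equality.

Conversely, suppose that equality holds. Let $f,g,h$ be the function $\Psi^\gamma$ on the fibers over
$$
(a,d),\qquad(a',d'),\qquad\tfrac12(a+a',d+d'),
$$
respectively. We regard them as functions of $u$ and extend them by zero. Put $p=1/\gamma$. By homogeneity, equality in (4.1) means that
$$
\int h=\mathsf M_{1/D}^{1/2}\Bigl(\int f,\int g\Bigr). \tag{4.2}
$$

At a boundary point of a fiber, some interlacing inequality becomes an equality. By Lemma 9(2), $\Phi$ tends to zero there. Hence $f$ and $g$ attain their maxima at points $u_0$ and $v_0$ inside their fibers. Let $\Lambda,\Lambda'\in\mathcal G$ be the corresponding patterns, and set
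$$
L=\mathsf M_p^{1/2}(f(u_0),g(v_0)).
$$

By concavity of $\Psi$, the functions $f,g,h$ satisfy the hypothesis of Theorem 4 with $\tau=\frac12$. So do $f,g,\min(h,L)$, since $\mathsf M_p^{1/2}(f(u),g(v))\le L$ whenever $f(u)g(v)>0$. Theorem 4 and (4.2) give
$$
\int\min(h,L)\ge\int h.
$$
As $h$ is continuous on its fiber, this forces $h\le L$ there. In particular $h((u_0+v_0)/2)\le L$, which says that
$$
\Psi(\Lambda+\Lambda')\le\Psi(\Lambda)+\Psi(\Lambda').
$$
By Lemma 10, $\Lambda'=t\Lambda+s$ for some $t>0$ and $s\in\mathbb R$. It follows that $a'=ta+s$ and $d'=td+s$.

*Part 3.* By Definition 2, the row $\lambda^{(n-1)}$ consists of the zeros of the monic polynomial $\sum_iw_i\prod_{l\ne i}(z-a_l)$. Their sum is $|a|-\sum_iw_ia_i$, so
$$
d_n=\sum_iw_ia_i .
$$
Let $a$ tend to $(1,0,\dots,0)$ within $W_n$. Then $d_n$ converges in law to $w_1$, whose density on $(0,1)$ is proportional to
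$$
s^{\theta-1}(1-s)^{(n-1)\theta-1}.
$$
For $\theta<1$ this density is unbounded, so the law of $w_1$ is not log-concave. By Theorem 5, the law of $d$ cannot be log-concave for every $a\in W_n$. ∎

**Corollary 12.**

1. The diagonal of a uniformly random quaternionic Hermitian matrix with any prescribed spectrum has a log-concave law.
2. Let $\beta\ge2$ and $(a,d')\in\mathcal S$. If $d$ is majorized by $d'$, then $m_a(d)\ge m_a(d')$.

*Proof.* For a simple spectrum, the first claim follows from Theorem 11 and Proposition 3(1). The general case follows by taking weak limits.

For the second claim, Proposition 3(2) shows that the law of $d$ is invariant under permutations. Its density is positive and continuous on an open convex set and vanishes elsewhere, so the density is invariant at every point. A vector majorized by $d'$ is a convex combination of permutations of $d'$. Log-concavity now gives the inequality. ∎

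### 4.3. Principal minors

For $a\in W_n$, run the corners process with the positive top row $e^a$, and put
$$
\eta_k=\sum_i\log\lambda_i^{(k)}-\sum_i\log\lambda_i^{(k-1)}.
$$
For $\beta=1,2,4$, the numbers $e^{\eta_k}$ are the ratios of consecutive principal minors of a positive definite matrix. For general $\beta$, the law of $\eta$ underlies the integral formula for Heckman–Opdam functions of type A; see [BG].

**Theorem 13.** For $\beta\ge2$, the vector $\eta$ has a density $\widetilde m_a$ such that $V(e^a)^\theta\,\widetilde m_a(\eta)$ is jointly log-concave in $(a,\eta)$.

*Proof.* Write the pattern as $e^\Lambda$ with $\Lambda\in\mathcal G$. Then $\eta$ is the diagonal of $\Lambda$. Changing variables in (2.3) gives
$$
V(e^a)^\theta\,\widetilde m_a(\eta)
=Z\exp\Bigl(\sum_{k=1}^{n-1}(\eta_1+\dots+\eta_k)\Bigr)\int_{\mathrm{GT}(a,\eta)}\Phi(e^\Lambda)^{\theta-1}\,du .
$$
By Lemma 9(3), the integrand is log-concave on $\mathcal G$. Theorem 5 applies, and the prefactor is log-linear. ∎

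### 4.4. Sums with rank-one matrices

Let $x\in W_n$ and $t\ne0$, and let $w$ have the Dirichlet$(\theta,\dots,\theta)$ law. The *rank-one $\beta$-addition* of $t$ to $x$ is the spectrum $y$ of
$$
\operatorname{diag}(x)+t\,vv^{\mathsf T},\qquad v_i=\sqrt{w_i}.
$$
For $\beta=1,2,4$, this is the effect of adding $t$ times a uniformly random rank-one projection.

For $t>0$ the vector $y$ satisfies $|y|=|x|+t$ and $y_1>x_1>\dots>y_n>x_n$. For $t<0$ the roles of $x$ and $y$ in the interlacing are exchanged. In both cases, by [FR], the density of $(y_1,\dots,y_{n-1})$ on this region is
$$
\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,|t|^{1-n\theta}\left(\frac{V(y)}{V(x)}\right)^\theta C(x,y)^{\theta-1}. \tag{4.3}
$$

**Theorem 14.** Let $\beta\ge2$ and $N\geq1$. Let $c$ be obtained from $a\in W_n$ by independent rank-one $\beta$-additions of $t_1,\dots,t_N$, whose signs are fixed. Then $c$ has a log-concave density $\rho_{a,t}(c)$. Put
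$$
H(a,t,c)=\left(\frac{V(a)}{V(c)}\right)^\theta\prod_{j=1}^N|t_j|^{n\theta-1}\,\rho_{a,t}(c),\qquad E=(\theta-1)nN+(n-1)(N-1).
$$
If $E>0$, then $H^{1/E}$ is homogeneous of degree one and superadditive on the convex cone where $H>0$.

*Proof.* Let $\mathcal K$ be the open convex cone of sequences $a=x^{(0)},x^{(1)},\dots,x^{(N)}=c$ in $W_n$ that interlace in the directions prescribed by the signs. Put $t_j=|x^{(j)}|-|x^{(j-1)}|$. As coordinates on $\mathcal K$, take $b=(a,t,c_1,\dots,c_{n-1})$ and the vector $u$ consisting of the first $n-1$ entries of each intermediate row. Thus $m=(n-1)(N-1)$.

The fibers are bounded, since step $j$ moves each entry by at most $|t_j|$. Define
$$
\Psi=\prod_{j=1}^NC(x^{(j-1)},x^{(j)})^{1/(nN)}.
$$
By Lemma 9(4) and the symmetry $C(x,y)=C(y,x)$, this is a geometric mean of positive concave functions of degree one. It is therefore concave of degree one.

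The Vandermonde ratios in (4.3) telescope, so $H$ is a constant multiple of $\int\Psi^{(\theta-1)nN}\,du$. If $E>0$, Lemma 6 gives the assertion about $H^{1/E}$. If $E=0$, then $\theta=N=1$ and $H$ is constant on a convex cone. In both cases $H$ is log-concave. Since $V(c)^\theta$ is log-concave on $W_n$, so is $\rho_{a,t}$. ∎

## 5. Proofs of the lemmas and of Proposition 8

*Proof of Lemma 6.* A positive concave function on a bounded open convex set is bounded, so $I$ is finite. The substitution $u\mapsto tu$ gives $I(tb)=t^{\gamma+m}I(b)$. It remains to prove that $I^{1/(\gamma+m)}$ is concave.

If $m=0$, this function is $\Psi$. Assume that $m\ge1$. Convexity of $\mathcal K$ gives
$$
(1-\tau)\mathcal K_b+\tau\mathcal K_{b'}\subset\mathcal K_{(1-\tau)b+\tau b'}.
$$
If $\gamma=0$, the claim follows from the Brunn–Minkowski inequality. If $\gamma>0$, restrict $\Psi^\gamma$ to these three fibers and extend by zero. Concavity of $\Psi$ is the hypothesis of Theorem 4 for these functions, with $p=1/\gamma$. The conclusion has exponent $q=1/(\gamma+m)$. ∎

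*Proof of Lemma 7.* The numerator and denominator of $p_i$ each have $i-1$ negative factors, so $p_i>0$. For $j\ge1$, the numerator of the fraction defining $q_j$ has $j$ negative factors and its denominator has $j-1$. Hence $q_j>0$.

Consider the rational function
$$
R(z)=\frac{\prod_j(z-y_j)}{\prod_i(z-x_i)}.
$$
Partial fractions give, for some constant $\kappa$,
$$
R(z)=\sum_{i=1}^k\frac{p_i}{z-x_i},\qquad\frac1{R(z)}=z-\kappa-\sum_{j=1}^{k-1}\frac{q_j}{z-y_j}.
$$
Since $zR(z)\to1$ at infinity, $\sum_ip_i=1$. This says that column $0$ of $P^*$ has sum one.

For $j\ge1$, the residue of $1/R$ at $y_j$ is $-q_j$, so $R'(y_j)=-1/q_j$. Differentiating the first expansion gives
$$
\sum_i\frac{p_i}{(x_i-y_j)^2}=\frac1{q_j}.
$$
Thus column $j$ has sum one.

Similarly $(1/R)'(x_i)=1/p_i$. Differentiating the second expansion gives
$$
1+\sum_{j\ge1}\frac{q_j}{(x_i-y_j)^2}=\frac1{p_i}.
$$
Thus row $i$ has sum one.

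Finally,
$$
\prod_ip_i=\frac{\prod_{i,j}r_{ij}}{V(x)^2},\qquad\prod_jq_j=\frac{\prod_{i,j}r_{ij}}{V(y)^2}.
$$
The product of these two quantities is $C(x,y)^2$. ∎

*Proof of Proposition 8.* Let $P$ be doubly stochastic. Its row and column sums equal one, so Lemma 7 gives
$$
\sum_{i,j}P_{ij}\log(p_iq_j)=\sum_i\log p_i+\sum_j\log q_j=2\log C(x,y).
$$
Using the definition of $P^*$, we obtain
$$
\sum_{i,j}P_{ij}\log r_{ij}+\frac12\sum_{i,j}P_{ij}\log P_{ij}
=\log C(x,y)+\frac12\sum_{i,j}P_{ij}\log\frac{P_{ij}}{P^*_{ij}}.
$$
The matrices $P$ and $P^*$ both have total mass $k$. The last sum is therefore $k$ times a relative entropy. It is nonnegative, and it vanishes at $P=P^*$. ∎

In the remaining proofs we use the following form of Hölder's inequality. If $A_l,B_l>0$ and the weights $\pi_l>0$ sum to one, then
$$
\prod_l(A_l+B_l)^{\pi_l}\ge\prod_lA_l^{\pi_l}+\prod_lB_l^{\pi_l}. \tag{5.1}
$$
Equality holds if and only if $B_l/A_l$ is independent of $l$.

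*Proof of Lemma 9.* For a doubly stochastic matrix $P$ and a pair $z=(x,y)$, set
$$
G_P(z)=\exp\Bigl(\frac1{2(k-1)}\sum_{i,j}P_{ij}\log P_{ij}\Bigr)\prod_{i}\prod_{j\ge1}r_{ij}^{P_{ij}/(k-1)}.
$$
The exponents in the product sum to one. On the interlacing cone, each $r_{ij}$ with $j\ge1$ is a positive linear function of $z$. Proposition 8 says that
$$
C^{1/(k-1)}=\min_PG_P .
$$
In particular $C^{1/(k-1)}$ is homogeneous of degree one.

Given $z$ and $z'$, let $P$ be the matrix $P^*$ associated with $z+z'$. All its entries are positive. By (5.1),
$$
C(z+z')^{1/(k-1)}=G_P(z+z')\ge G_P(z)+G_P(z')\ge C(z)^{1/(k-1)}+C(z')^{1/(k-1)}.
$$
If equality holds throughout, there is a $t>0$ such that $x_i'-y_j'=t(x_i-y_j)$ for all $i$ and all $j\ge1$. The numbers $x_i'-tx_i$ and $y_j'-ty_j$ then all coincide, so the pairs are homothetic. This proves (1).

For (2), take $P_{ij}=1/k$ in (3.1) and discard the entropy term, which is negative.

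For (3), apply (3.1) to the interlacing pair $(e^x,e^y)$. We have
$$
\log|e^{x_i}-e^{y_j}|=\frac{x_i+y_j}2+\log\Bigl(2\sinh\frac{|x_i-y_j|}2\Bigr).
$$
This is concave on the interlacing cone, because $x_i-y_j$ has a fixed sign there and $(\log\sinh)''=-\sinh^{-2}$. Thus $\log C(e^x,e^y)$ is a minimum of concave functions.

For (4), put $x^L=(L,x_1,\dots,x_n)$ with $L>y_1$. Then $y\prec x^L$, and
$$
C(x^L,y)=C(x,y)\prod_{j=1}^n\frac{L-y_j}{L-x_j}\longrightarrow C(x,y)\qquad(L\to\infty).
$$
Apply (1) with $k=n+1$ to $(x^L,y)$ and $((x')^L,y')$. Their sum is $((x+x')^{2L},y+y')$. Letting $L\to\infty$ gives superadditivity. By (2.1), the degree of $C$ is $n^2-2\binom n2=n$. ∎

*Proof of Lemma 10.* Put $g_k(\Lambda)=C(\lambda^{(k)},\lambda^{(k-1)})^{1/(k-1)}$. Then
$$
\Phi^{1/M}=\prod_{k=2}^ng_k^{(k-1)/M},
$$
and the exponents sum to one. This gives homogeneity. By Lemma 9(1) and (5.1),
$$
\Phi(\Lambda+\Lambda')^{1/M}\ge\prod_{k=2}^n\bigl(g_k(\Lambda)+g_k(\Lambda')\bigr)^{(k-1)/M}\ge\Phi(\Lambda)^{1/M}+\Phi(\Lambda')^{1/M}.
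$$

Suppose that both inequalities are equalities. By the first, rows $k$ and $k-1$ of $\Lambda'$ are obtained from those of $\Lambda$ by a map $z\mapsto t_kz+s_k$, where $t_k=g_k(\Lambda')/g_k(\Lambda)$. By the second, all the $t_k$ are equal. The maps for $k$ and $k+1$ agree on row $k$, so all the $s_k$ are equal as well. Hence $\Lambda$ and $\Lambda'$ are homothetic. ∎
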